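\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\ehz{c_{\mathrm{EHZ}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Comparison of symplectic capacities]{On the comparison of symplectic
capacities of convex domains in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viterbo proved that two normalized symplectic capacities of a convex domain in
$\RR^{2n}$ differ by a factor of at most $4n^2$. We lower the factor to $4n$ for
all convex domains, which is the best order that affine embeddings can give.
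Using nonlinear embeddings, we then show that the Gromov width and the
Ekeland--Hofer--Zehnder capacity agree up to a factor independent of the
dimension, provided one Lagrangian projection of the domain is nearly centrally
symmetric. This covers every convex domain invariant under time reversal.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{normalized symplectic capacity} attaches a number $c(X)$ to each domain
$X\subset\RR^{2n}$. It is monotone under symplectic embeddings, scales like an
area, and takes the value $r$ on both the ball $B(r)=\{\pi|z|^2<r\}$ and the
cylinder $Z(r)=\{\pi|z_1|^2<r\}$. Every such capacity lies between the Gromov
width and the cylindrical capacity,
\[
c_G(X)=\sup\{r \mid B(r)\hookrightarrow X\},\qquad
c_Z(X)=\inf\{r \mid X\hookrightarrow Z(r)\}.
\]
So the ratio $c_Z/c_G$ measures how far symplectic size is from being unique.

The ratio is $1$ on monotone toric domains, by work of Gutt--Hutchings--Ramos
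\cite{ghr} in dimension four and of Cristofaro-Gardiner--Hind \cite{cgh} in
general. It was long expected to be $1$ on convex domains too, but Haim-Kislev
and Ostrover \cite{hko} found a counterexample. What survives is the question of
how large the ratio can be on convex domains, and in particular whether it is
bounded independently of $n$; see \cite[Problem 1.4]{her},
\cite[Problem 8]{chls} and \cite{go}. The best general answer known to us is the
following. A \emph{convex body} is a compact convex set with nonempty interior,
and its capacities are those of its interior.

\begin{theorem}[\cite{vit}]
Every convex body $K\subset\RR^{2n}$ satisfies $c_Z(K)\le 4n^2c_G(K)$.
\end{theorem}

Our first result makes the bound linear, with no further hypothesis.

\begin{theorem}\label{linear}
Any two normalized symplectic capacities $c_1,c_2$ satisfy
\[ c_1(K)\le 4n\,c_2(K) \]
for every convex body $K\subset\RR^{2n}$.
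\end{theorem}

Our second result removes the dimension under a hypothesis on a single
projection. The \emph{asymmetry} of a convex body $P$ is the least $s\ge1$ such
that $-(P-x_0)\subset s(P-x_0)$ for some point $x_0$. A \emph{Lagrangian
projection} of $K$ is its image in $\RR^{2n}/L$, where $L$ is a Lagrangian
subspace. We write $\ehz(K)$ for the common value of the Hofer--Zehnder and
Ekeland--Hofer capacities, that is, the least action of a closed characteristic
on $\partial K$.

\begin{theorem}\label{shadow}
Suppose that some Lagrangian projection of the convex body $K\subset\RR^{2n}$
has asymmetry at most $s$. Then
\[ c_G(K)\le \ehz(K)\le 6(1+s)^2\,c_G(K). \]
Moreover $c_Z(K)\le 6(1+s)^2(8\log_2 n+21)\,c_G(K)$.
\end{theorem}

The body itself may be very far from symmetric. Here are two cases.

\begin{corollary}\label{cases}
Let $K\subset\RR^{2n}$ be a convex body.
\begin{enumerate}
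\item If $K$ is invariant under $(x,p)\mapsto(x,-p)$, then
$\ehz(K)\le24\,c_G(K)$.
\item If $K$ lies in a Euclidean ball of radius $R$ and has the volume of a ball
of radius $r$, then Theorem \ref{shadow} applies with $s=192(R/r)^2$.
\end{enumerate}
\end{corollary}

Part (1) includes the sublevel sets of $\frac12|p|^2+V(x)$ for an arbitrary
proper convex potential $V$. It also includes the phase space of the Euclidean
billiard in any convex table. Part (2) includes the intersection of a ball with
the positive orthant of any orthonormal basis. That body has asymmetry at least
$\sqrt{2n}-1$, while $R/r=2$.

Earlier dimension-free results are of a different kind. Capacities of convex
bodies are bounded above in terms of volume \cite{amo}. Gluskin and Ostrover
\cite{go} showed that $c_Z\le4\,\ehz$ on centrally symmetric bodies. Neither
result produces embedded balls. The closest work is OpenAI's theorem \cite{oai}
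that $c_G(P\times P^\circ)=4$ when $P$ is centrally symmetric, and we use its
analytic core.

We do not decide whether $c_Z/c_G$ is bounded on all convex bodies independently
of $n$. For a body with no nearly symmetric Lagrangian projection, Theorem
\ref{linear} is the best that we can prove.

Both theorems come from constructions of embeddings, which we now state. We use
coordinates $w=(x,p)\in\RR^n\times\RR^n$, with $\omega=\sum dx_k\wedge dp_k$ and
$J(x,p)=(-p,x)$, so that $\omega(u,v)=Ju\cdot v$. The support function of $K$ is
$h_K(u)=\max_{w\in K}u\cdot w$, and $h_{K-K}(u)$ is the width of $K$ in the
direction $u$. Define $\mu(K)$ by
\begin{equation}\label{mu}
\frac1{\mu(K)}=\max\{\omega(u,v)\mid h_{K-K}(u)\le1,\ h_{K-K}(v)\le 1\}.
\end{equation}
This number is invariant under affine symplectic maps. As observed in \cite{go},
\begin{equation}\label{cyl}
c_Z(K)\le\mu(K).
\end{equation}
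Indeed, if $u,v$ attain the maximum, then $u\cdot w$ and $\mu(K)\,v\cdot w$ form
a conjugate pair in a system of linear symplectic coordinates. This pair maps
$K$ into a rectangle of area $\mu(K)$.

\begin{theorem}\label{affine}
Every convex body $K\subset\RR^{2n}$ contains the image of
$B\big(\mu(K)/4n\big)$ under an affine symplectic map.
\end{theorem}

\begin{remark}\label{sharp}
The order of $n$ here is optimal. Let $K=\Delta\times[0,1]^n$, where
$\Delta=\{x_k\ge0,\ \sum x_k\le1\}$. Then $\mu(K)\ge c_G(K)=1$ by \cite{tra}. An
ellipsoid in $K$ has half-width at most $1/n$ in some coordinate $x_k$, and at
most $1/2$ in the conjugate coordinate $p_k$. So every affine symplectic ball in
$K$ has capacity at most $\pi/2n$. This body satisfies the hypothesis of Theorem
\ref{shadow} with $s=1$, so the embeddings in that theorem have to be nonlinear.
\end{remark}

For a convex body $T\subset\RR^n$ with $0$ in its interior, set
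\[ Q_T=\{x\in\RR^n \mid |t\cdot x|\le1 \text{ for all } t\in T\}. \]
The nonlinear construction has two halves.

\begin{theorem}\label{product}
The Lagrangian product $Q_T\times T$ has Gromov width at least $2$.
\end{theorem}

\begin{theorem}\label{section}
Let $K\subset\RR^{2n}$ be a convex body with $0$ in its interior. Let $P$ be its
projection to the $x$ coordinates, and let $T=\{p\mid(0,p)\in K\}$. Suppose that
$-P\subset sP$. Then for every
\[ 0<\epsilon<\frac{\ehz(K)}{3(1+s)^2} \]
there is a symplectic embedding
$\frac\epsilon2Q_T\times\frac12T\hookrightarrow K$.
\end{theorem}

Here is how these statements give Theorems \ref{linear} and \ref{shadow}.

\begin{proof}[Proof of Theorems \ref{linear} and \ref{shadow}]
By \eqref{cyl} and Theorem \ref{affine},
\[ c_1(K)\le c_Z(K)\le\mu(K)\le4n\,c_G(K)\le4n\,c_2(K). \]
This is Theorem \ref{linear}.

For Theorem \ref{shadow}, a linear symplectic map takes the given Lagrangian
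subspace to $\{x=0\}$. After a translation we have $-P\subset sP$. This forces
$0$ to be interior to $P$, so a further translation in $p$ makes $0$ interior to
$K$. For positive $\alpha$ and $\beta$ we have
$c_G(\alpha Q_T\times\beta T)=\alpha\beta\,c_G(Q_T\times T)$. Hence Theorems
\ref{product} and \ref{section} give $c_G(K)\ge\epsilon/2$ for every
$\epsilon<\ehz(K)/3(1+s)^2$, which is the first assertion. The bound on $c_Z$
then follows from \eqref{cyl} and Lemma \ref{log} below.
\end{proof}

\noindent{\bf Sources of the arguments.}
Gluskin and Tanny \cite{gt} used Grothendieck's inequality to find, for a given
family of vectors, a symplectic matrix that makes the sum of their lengths
small. Proposition \ref{position} finds one matrix for all admissible families
at once. Its use of Gaussian signs goes back to Grothendieck, and the passage
from it to Theorem \ref{affine} is a form of Pietsch's domination argument.

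The proof of Theorem \ref{product} follows the scheme of \cite{oai}, with the
symmetric lens used there replaced by a one-sided planar domain. That domain
appears in work on conformal Skorokhod embeddings \cite{bm}. The generating
function in the proof of Theorem \ref{section} is modelled on Ma\~n\'e's action
potential; see \cite{cipp}. Lemma \ref{log} uses the dyadic argument of
Rademacher and Menshov, and Corollary \ref{cases}(2) uses Szarek's volume ratio
argument \cite{sz}.

\section{Construction of an affine embedding}

In Section \ref{two1} we choose a symplectic position for $K$. In Section
\ref{two2} we show that in this position $K$ contains a large Euclidean ball. In
Section \ref{two3} we use the same position to compare $\mu$ with $\ehz$.
Throughout, $\mu=\mu(K)$.

\subsection{A symplectic position}\label{two1}

For a finite positive measure $m$ on the unit sphere $S^{2n-1}$, write $|m|$ for
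its total mass and set
\[ \|m\|_K=\max_{v\in K-K}\int|u\cdot v|\,dm(u). \]
Let $\mathcal M$ be the set of measures with $\|m\|_K\le1$. Since $K-K$ contains
a ball about $0$, the masses of these measures are bounded. Hence $\mathcal M$
is convex and weak-$*$ compact. Put $F(K)=\max_{m\in\mathcal M}|m|$, so that
\begin{equation}\label{summing}
|m|\le F(K)\,\|m\|_K \quad\text{for every } m.
\end{equation}

\begin{proposition}\label{position}
After a linear symplectic change of coordinates, $F(K)^2\le\pi n/\mu$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We choose the coordinates that minimize $F$.

Let $S$ be a symplectic matrix and let $K'=(S^T)^{-1}K$. Given $m$, let $m'$ be
the push-forward of $|Su|\,dm(u)$ under $u\mapsto Su/|Su|$. The correspondence
$m\mapsto m'$ is a bijection, and $\|m'\|_{K'}=\|m\|_K$. Therefore
\[ F(K')=\Phi(S):=\max_{m\in\mathcal M}\int|Su|\,dm(u). \]
The function $\Phi$ is continuous. Testing with point masses shows that it is at
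least a positive constant times the operator norm of $S$. So it attains a
minimum on the symplectic group. Replacing $K$ by the corresponding $K'$, we may
assume that the minimum is at the identity. Write $F=F(K)$.

{\bf Step 2.} We find $m\in\mathcal M$ with $|m|=F$ such that the matrix
$M(m)=\int uu^T\,dm(u)$ commutes with $J$.

The set $\mathcal M_*=\{m\in\mathcal M\mid |m|=F\}$ is convex and compact. Let
$A$ be a symmetric matrix with $AJ=-JA$. Then $e^{tA}$ is symplectic, and
$|e^{tA}u|=1+t\,u\cdot Au+O(t^2)$ uniformly on the sphere. For $t>0$ let $m_t$
attain $\Phi(e^{tA})$. Then
\[ F\le\Phi(e^{tA})=|m_t|+t\tr(AM(m_t))+O(t^2),\qquad |m_t|\le F. \]
Hence any limit point $m$ of $m_t$ as $t\to0$ lies in $\mathcal M_*$ and
satisfies $\tr(AM(m))\ge0$.

Now project the matrices $M(m)$, for $m\in\mathcal M_*$, orthogonally to the
space of symmetric matrices that anticommute with $J$. We have just shown that
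no linear functional strictly separates this compact convex set from $0$. So it
contains $0$, and the corresponding $M(m)$ commutes with $J$.

{\bf Step 3.} We bound the mass of this measure.

Write $M=M(m)$. Since $M$ commutes with $J$ and has trace $F$,
\begin{equation}\label{trace}
\iint\omega(u,u')^2\,dm(u)\,dm(u')=\tr(JMJ^TM)=\tr(M^2)\ge\frac{F^2}{2n}.
\end{equation}
Let $g$ be a standard Gaussian vector in $\RR^{2n}$, and set
\[
U=\int\sign(u\cdot g)\,u\,dm(u),\qquad
U'=\int\sign(u'\cdot Jg)\,u'\,dm(u').
\]
Since $\|m\|_K\le1$, both $h_{K-K}(U)$ and $h_{K-K}(U')$ are at most $1$. Thus
$\omega(U,U')\le1/\mu$ by \eqref{mu}.

The standard Gaussians $u\cdot g$ and $u'\cdot Jg$ have correlation
$\omega(u,u')$. So the product of their signs has mean
$\frac2\pi\arcsin\omega(u,u')$. Using $t\arcsin t\ge t^2$ and \eqref{trace}, we
obtain
\[
\frac1\mu\ge\EE\,\omega(U,U')
=\frac2\pi\iint\omega(u,u')\arcsin\omega(u,u')\,dm(u)\,dm(u')
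\ge\frac{F^2}{\pi n}. \qedhere
\]
\end{proof}

\subsection{An inscribed ball}\label{two2}

\begin{proof}[Proof of Theorem \ref{affine}]
Put $K$ in the position of Proposition \ref{position}. Its Euclidean inradius is
\[
\rho=\max_{w\in K}\ \min_{m}\int\big(h_K(u)-u\cdot w\big)\,dm(u),
\]
where $m$ ranges over probability measures on the sphere. The integral is
continuous and affine in each of $w$ and $m$, so the minimax theorem allows us
to exchange the maximum and the minimum.

Fix $m$, and choose $a,b\in K$ with $\int|u\cdot(a-b)|\,dm(u)=\|m\|_K$. At the
midpoint $w=(a+b)/2$ we have
\[
h_K(u)-u\cdot w\ge\max(u\cdot a,\,u\cdot b)-u\cdot w=\tfrac12|u\cdot(a-b)|.
\]
By \eqref{summing}, the integral at this $w$ is at least
$\frac12\|m\|_K\ge1/2F$. Hence $\rho\ge1/2F$, and the inscribed ball has
capacity $\pi\rho^2\ge\pi/4F^2\ge\mu/4n$.
\end{proof}

\subsection{Comparison with the least action}\label{two3}

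For a piecewise constant map $\xi:[0,\tau]\to\RR^{2n}$, define its \emph{cost}
and \emph{area} by
\[
\ell(\xi)=\int h_K(\xi(t))\,dt,\qquad
\mathcal A(\xi)=\frac12\iint_{t<t'}\omega(\xi(t),\xi(t'))\,dt\,dt'.
\]
Both depend only on the oriented polygon traced by $\int_0^t\xi$. We use
Clarke's dual action principle in the form
\begin{equation}\label{clarke}
\ehz(K)=\inf\left\{\frac{\ell(\xi)^2}{4|\mathcal A(\xi)|}\ \Big|\
\int\xi=0,\ \mathcal A(\xi)\ne0\right\};
\end{equation}
see \cite[Proposition 2.1]{aao}. The absolute value is harmless, because
replacing $\xi(t)$ by $\xi(\tau-t)$ preserves the cost and changes the sign of
the area.

\begin{lemma}\label{log}
Every convex body $K\subset\RR^{2n}$ satisfies
$\mu(K)\le(8\log_2n+21)\,\ehz(K)$.
\end{lemma}

\begin{proof}
Put $K$ in the position of Proposition \ref{position}. Let $\xi$ have mean zero
and cost $1$, parametrized on $[0,1]$ with $|\xi|$ constant. For $a,b\in K$,
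\[ |\xi\cdot(a-b)|\le(h_K(\xi)-\xi\cdot a)+(h_K(\xi)-\xi\cdot b). \]
Hence $\int|\xi\cdot v|\,dt\le2$ for all $v\in K-K$. Applying \eqref{summing} to
the push-forward of $|\xi|\,dt$ under $\xi/|\xi|$ gives $|\xi|\le2F$.

Let $k=\lceil\log_2n\rceil$, and write $\xi_I=\int_I\xi$. We split the integral
defining $2\mathcal A(\xi)$ according to the dyadic generation at which $t$ and
$t'$ are separated. Each of the first $k$ generations contributes
\[
\sum_I\omega(\xi_{I^-},\xi_{I^+})
=\EE\,\omega\Big(\sum_I\varepsilon_I\xi_{I^-},\ \sum_I\varepsilon_I\xi_{I^+}\Big).
\]
Here $I$ runs over the dyadic intervals of one length, $I^\pm$ are the halves of
$I$, and the $\varepsilon_I$ are independent random signs. The function
$h_{K-K}$ is at most $2$ on both arguments, so this contribution has absolute
value at most $4/\mu$. The remaining pairs $t<t'$ contribute at most
$2^k\cdot\frac12(2F/2^k)^2\le2\pi/\mu$.

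Thus $4|\mathcal A(\xi)|\le(8k+4\pi)/\mu$, and the lemma follows from
\eqref{clarke}.
\end{proof}

\section{Construction of a nonlinear embedding}

In Section \ref{three1} we embed balls in $Q_T\times T$. In Section \ref{three2}
we shear a small copy of this product into $K$. Section \ref{three3} proves
Corollary \ref{cases}.

\subsection{Balls in a Lagrangian product}\label{three1}

We quote the following result, which is proved by smoothing a logarithmic pole
and applying Moser's argument.

\begin{theorem}[{\cite[Section 2]{oai}}]\label{pole}
Let $\Omega\subset\CC^n$ be an open set containing $0$, and let
$f:\Omega\to\CC^N$ be holomorphic. Suppose that $f^{-1}(0)=\{0\}$, that
$|f(z)|=O(|z|^k)$ near $0$, and that $\{|f|^2\le t\}$ is compact for each $t<1$.
Then for every $r<\pi k$ the ball $B(r)$ embeds symplectically in
$V=\{|f|<1\}$, equipped with the form
\[
\sigma=\frac i2\sum_{l} dz_l\wedge d\bar z_l+\frac i2\sum_j df_j\wedge d\bar f_j.
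\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{product}]
If $(1-\delta)T\subset T'\subset T$, then $(1-\delta)Q_{T'}\subset Q_T$. So by
approximation we may assume that $T$ is a polytope, with vertices
$t_1,\dots,t_N$.

{\bf Step 1.} We choose the holomorphic data.

Let $g(\zeta)=e^{-i\zeta}-1$. Writing $\theta=\operatorname{Re}\zeta$ and
$\rho=e^{\operatorname{Im}\zeta}$, we have
\begin{equation}\label{gformula}
|g|^2=1-\rho(2\cos\theta-\rho),\qquad |g'|=\rho.
\end{equation}
For $z=x+iy\in\CC^n$ put $\theta_j=t_j\cdot x$ and $\rho_j=e^{t_j\cdot y}$, and
define
\[
\Omega=\{z\mid |\theta_j|<\pi/2\text{ and }\rho_j<2\cos\theta_j
\text{ for all }j\},\qquad f_j(z)=g(t_j\cdot z)^k.
\]
On $\Omega$ we have $x\in\frac\pi2Q_T$, and $t_j\cdot y<\log2$ for all $j$. As
$0$ is interior to $T$, the set $\Omega$ is bounded. In particular there is a
$\rho_0>0$ with $\rho_j>\rho_0$ on $\Omega$ for all $j$. Neither $\Omega$ nor
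$\rho_0$ depends on $k$.

The only zero of $g$ with $|\theta|<\pi/2$ is $\zeta=0$, and the $t_j$ span
$\RR^n$. So $f$ vanishes only at $0$, where it vanishes to order $k$. By
\eqref{gformula}, a point of $\overline\Omega$ at which every $|f_j|<1$ lies in
$\Omega$. Hence the sets $\{|f|^2\le t\}$ with $t<1$ are compact, and Theorem
\ref{pole} applies.

{\bf Step 2.} We embed $(V,\sigma)$ in $\RR^{2n}$.

Define
\[
G(\theta,\rho)=k^2\int_{\rho_0}^{\rho}\big(1-r(2\cos\theta-r)\big)^{k-1}r\,dr,
\qquad
\Psi(z)=\Big(x,\ y+\sum_jG(\theta_j,\rho_j)\,t_j\Big).
\]
By \eqref{gformula} we have $\rho\,\partial_\rho G=|(g^k)'|^2$. Therefore
\[
\Psi^*\omega=\sum_l dx_l\wedge dy_l
+\sum_j|(g^k)'(t_j\cdot z)|^2\,d\theta_j\wedge d(t_j\cdot y)=\sigma.
\]
The function $G$ is nondecreasing in $\rho$. So if $\Psi(x+iy)=(x,p)$ and
$\Psi(x+iy')=(x,p')$, then $(p-p')\cdot(y-y')\ge|y-y'|^2$. Thus $\Psi$ is
injective, and it is a symplectic embedding.

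{\bf Step 3.} We bound the momentum. Fix $0<\delta<1$.

{\bf Claim.} For $\rho_0<\rho<2\cos\theta$,
\[
0\le G(\theta,\rho)\le\frac{k}{1-\delta}\,|g|^{2k}+2k^2(1-\delta\rho_0^2)^{k-1}.
\]

Write $q(r)=1-r(2\cos\theta-r)$, and split the integral defining $G$ in two.
Where $2\cos\theta-r\ge\delta r$ we have $q(r)\le1-\delta\rho_0^2$. Since
$\rho<2$, this part is bounded by the second term. The remaining values of $r$
form an interval ending at $\rho$, possibly empty. On it,
\[ q'(r)=r-(2\cos\theta-r)>(1-\delta)r. \]
So this part is at most $\frac{k}{1-\delta}\int(q^k)'\,dr\le
\frac{k}{1-\delta}q(\rho)^k$, which is the first term. The claim follows.

On $V$ we have $\sum_j|g(t_j\cdot z)|^{2k}<1$. By the claim, the coefficients
$G(\theta_j,\rho_j)$ are nonnegative and their sum is at most
$k/(1-\delta)+o(1)$ as $k\to\infty$. Since $y$ is bounded and $0$ is interior to
$T$, there is a constant $C$, independent of $k$, such that
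\[ \Psi(V)\subset\frac\pi2Q_T\times\Big(\frac k{1-\delta}+C\Big)T. \]
This product therefore has Gromov width at least $\pi k$. Rescaling gives
\[ c_G(Q_T\times T)\ge\frac{2k}{k/(1-\delta)+C}. \]
Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{A Lagrangian section}\label{three2}

To prove Theorem \ref{section} we construct a Lagrangian graph inside $K$ over a
multiple of $Q=Q_T$. Convexity then allows us to attach a copy of $\frac12T$ to
each point of the rescaled graph.

\begin{proof}[Proof of Theorem \ref{section}]
Set $\kappa=(1+s)^2/\ehz(K)$ and $\epsilon_0=1/3\kappa$.

We write vectors as $\xi=(\eta,v)$, so that $\xi\cdot(x,p)=\eta\cdot x+v\cdot p$.
By a \emph{path} we mean a piecewise constant map $\xi(t)=(\eta(t),v(t))$. Its
\emph{trace} is $x(t)=\int_0^tv$, and we set
\[ \mathcal B(\xi)=\int\eta(t)\cdot x(t)\,dt. \]
A \emph{step} is a path that is constant and lasts for unit time. Since $0\in K$,
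every path has nonnegative cost.

We shall use three facts. First,
\begin{equation}\label{vertical}
h_K(\eta,0)=h_P(\eta),\qquad h_P(-\eta)\le s\,h_P(\eta).
\end{equation}
Second, if $v\in Q$, then the functional $(0,p)\mapsto v\cdot p$ is at most $1$
on $K\cap\{x=0\}$. Extending it by the Hahn--Banach theorem gives
\begin{equation}\label{lift}
\text{for every $v\in Q$ there is an $\eta$ with } h_K(\eta,v)\le1.
\end{equation}
Third, if $\int\xi=0$, then integration by parts gives
$\mathcal A(\xi)=-\mathcal B(\xi)$. So by \eqref{clarke},
\begin{equation}\label{iso}
|\mathcal B(\xi)|\le\frac{\ell(\xi)^2}{4\,\ehz(K)}\qquad\text{when }\int\xi=0.
\end{equation}

{\bf Step 1.} We show that
\begin{equation}\label{base}
|\eta\cdot v|\le2\kappa\,h_P(\eta)\qquad
\text{for all }\eta\in\RR^n,\ v\in Q.
\end{equation}

We may assume that $h_P(\eta)=2$. By \eqref{lift} and the symmetry of $Q$, there
are $\eta_\pm$ with $h_K(\eta_\pm,\pm v)\le1$. Their sum $d=\eta_++\eta_-$
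satisfies $h_P(d)=h_K(d,0)\le2$. Consider the path with the four steps
\[
(\eta_+,v),\qquad(\eta-\tfrac12d,\,0),\qquad(\eta_-,-v),\qquad
(-\eta-\tfrac12d,\,0).
\]
The steps add up to zero, and
\[
\mathcal B=\tfrac12\eta_+\cdot v+(\eta-\tfrac12d)\cdot v+\tfrac12\eta_-\cdot v
=\eta\cdot v.
\]
By \eqref{vertical} the cost is at most $1+(2+s)+1+3s=4(1+s)$. So \eqref{iso}
gives $|\eta\cdot v|\le4\kappa$, as required.

{\bf Step 2.} We extend \eqref{iso} to a linear bound for long paths with a
confined trace.

{\bf Claim.} If the trace of $\xi$ stays in $\epsilon_0Q$ and returns to $0$,
then
\[ \mathcal B(\xi)\le\ell(\xi)+2\epsilon_0. \]
Note that $\int\eta$ is not required to vanish.

Cut the path into $N=\lfloor\ell(\xi)/2\epsilon_0\rfloor+1$ arcs, each of cost
at most $2\epsilon_0$. Suppose that the trace is at $x_i$ at the $i$th cut.
There we insert a step $(\eta_-,-x_i)$ followed by a step $(\eta_+,x_i)$, which
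take the trace to $0$ and back. By \eqref{lift} we can choose each of them to
have cost at most $\epsilon_0$. The insertion changes $\mathcal B$ by
$\frac12(\eta_++\eta_-)\cdot x_i$. Since $h_P(\eta_++\eta_-)\le2\epsilon_0$,
inequality \eqref{base} shows that this change has absolute value at most
$2\kappa\epsilon_0^2$.

The new path is a concatenation of $N$ pieces. Each has cost at most
$4\epsilon_0$, and has a trace that starts and ends at $0$. The integral of such
a piece has the form $(\bar\eta,0)$, with $h_P(\bar\eta)\le4\epsilon_0$. Append
the step $(-\bar\eta,0)$ to the piece. This does not change $\mathcal B$, because
the trace stays at $0$ during the step. By \eqref{vertical} it adds at most
$4s\epsilon_0$ to the cost. The piece now has mean zero, so \eqref{iso} gives
$|\mathcal B|\le4\kappa\epsilon_0^2$ for it.

Adding up the pieces and the insertions, we find
\[
\mathcal B(\xi)\le6\kappa\epsilon_0^2N=2\epsilon_0N\le\ell(\xi)+2\epsilon_0,
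\]
which proves the claim.

{\bf Step 3.} We construct the Lagrangian graph.

For $x\in\epsilon_0Q$ define
\[ S(x)=\inf_\xi\big(\ell(\xi)-\mathcal B(\xi)\big), \]
where the infimum is over all paths whose trace stays in $\epsilon_0Q$ and ends
at $x$. Appending the step $(0,-x)$ to such a path and applying the claim shows
that $S(x)\ge-2\epsilon_0-h_K(0,-x)$. So $S$ is finite.

Let $\xi=(\eta,v)$ be a vector, and suppose that $t>0$ and that $x$ and $x+tv$
lie in $\epsilon_0Q$. Prolonging paths by the constant $\xi$ for time $t$ gives
\[
S(x+tv)\le S(x)+t\big(h_K(\xi)-\eta\cdot x\big)-\tfrac12t^2\,\eta\cdot v.
\]
The case $\eta=0$ shows that $S$ is Lipschitz. At an interior point where $S$ is
differentiable, letting $t\to0$ gives $\xi\cdot(x,\nabla S(x))\le h_K(\xi)$ for
every $\xi$. Thus $(x,\nabla S(x))\in K$ for almost every $x\in\epsilon_0Q$.

Given $\epsilon<\epsilon_0$, let $\tilde S$ be the convolution of $S$ with an
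even, nonnegative mollifier of small support. It is smooth near $\epsilon Q$.
For $x\in\epsilon Q$, the point $(x,\nabla\tilde S(x))$ is an average of points
$(x-y,\nabla S(x-y))$ of $K$, and so it lies in $K$.

Finally, the shear
\[
(x,p)\mapsto\big(x,\ p+\tfrac12\nabla\tilde S(2x)\big)
=\tfrac12\big(2x,\nabla\tilde S(2x)\big)+\tfrac12(0,2p)
\]
is symplectic and injective. By convexity it maps
$\frac\epsilon2Q\times\frac12T$ into $K$.
\end{proof}

\subsection{Finding a nearly symmetric projection}\label{three3}

\begin{proof}[Proof of Corollary \ref{cases}]
In case (1), the projection of $K$ to the $p$ coordinates is symmetric about
$0$. Its kernel $\{p=0\}$ is Lagrangian, so Theorem \ref{shadow} applies with
$s=1$.

In case (2), move the centroid of $K$ to $0$, so that $K$ lies within distance
$2R$ of the origin. Let $h$ be the support function of $K\cap(-K)$. By
\cite{mp}, this body has at least $2^{-2n}$ times the volume of $K$. The
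Blaschke--Santal\'o inequality then says that the mean of $h^{-2n}$ over
$S^{2n-1}$ is at most $(2/r)^{2n}$. Averaging over $U(n)$, we find a Lagrangian
subspace $\Lambda$ such that the same bound holds for the mean over the unit
sphere of $\Lambda$.

Let $\delta$ be the minimum of $h$ on that sphere. Since $h$ is $2R$-Lipschitz,
we have $h\le2\delta$ on a cap of Euclidean radius $\delta/2R\le1$. This cap has
normalized measure at least $(\delta/6R)^n$. Hence
\[ (\delta/6R)^n(2\delta)^{-2n}\le(2/r)^{2n}, \]
that is, $\delta\ge r^2/96R$.

The orthogonal projection of $K$ to $\Lambda$ therefore lies between the balls
of radii $r^2/96R$ and $2R$ about $0$. So it has asymmetry at most
$192(R/r)^2$. The kernel of this projection is the Lagrangian subspace
$J\Lambda$.
\end{proof}

\end{document}
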